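\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Sp{\mathbb{S}}
\def\W{\mathcal{W}}
\def\U{\mathcal{U}}
\def\HH{\mathcal{H}}
\def\Y{\mathcal{Y}}
\def\CC{\mathcal{C}}
\def\G{\mathcal{G}}
\def\RR{\mathcal{R}}
\def\bq{\mathbf{q}}
\def\bd{\partial\Omega}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[As many measurements as unknowns]{Calder\'on's Inverse Problem\\ with as Many Measurements as Unknowns}
\author{Claude}
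\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a bounded potential in the Schr\"odinger equation, known to lie in an $M$-dimensional subspace $\W$, can be recovered from $M$ real numbers read off the boundary data of a single solution. This count is optimal, and the best previous one was $2M+1$. For an arbitrary $\W$, in dimension at least three, the solution is selected by a fixed finite rank perturbation of the Dirichlet condition. For step potentials supported inside the domain, and for generic subspaces, one can use the Dirichlet condition itself, with any nonzero voltage, in every dimension $d\ge2$. On a given compact set of potentials the measurement map can be made arbitrarily close to a translation, which gives Lipschitz stability and a globally convergent reconstruction. Bandlimited potentials are treated as well.
\end{abstract}

\maketitle

\section{Introduction and main results}
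Let $\Omega\subseteq\R^d$, $d\ge2$, be a bounded connected Lipschitz domain and let $q\in L^\infty(\Omega)$ be real. We study the equation
\begin{equation}\label{eq:schr}
(-\Delta+q)u=0\qquad\text{in }\Omega .
\end{equation}
If its Dirichlet problem is uniquely solvable, we call $q$ \emph{admissible}. In this case the Dirichlet-to-Neumann map $\Lambda_q\colon H^{1/2}(\bd)\to H^{-1/2}(\bd)$ sends the voltage $u|_{\bd}$ to the current $\partial_\nu u$. The pairing of these two spaces is written $\langle\cdot,\cdot\rangle$.

Throughout, $\W\subseteq L^\infty(\Omega)$ is a known real subspace of finite dimension $M\ge 1$, and
\[
\W_R=\{q\in\W:\|q\|_{L^\infty}\le R\},\qquad \U=\{q\in\W: q\text{ is admissible}\}.
\]
The set $\U$ is open in $\W$.

\subsection{Global uniqueness}
For $d\ge3$ the whole map $\Lambda_q$ determines $q$ \cite{SU,Nov,Nac}. Alberti and Santacesaria \cite{AS} proved that finitely many measurements are enough inside $\W$. Each admissible $q_1\in\W_R$ is singled out by the currents of $N=N(\W)$ voltages, namely the traces of complex geometrical optics (CGO) solutions for $q_1$. Recently, Alberti, Sanna and Santacesaria \cite{ASS} showed that one random input and $2M+1$ random scalar measurements of the response almost surely suffice.

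The number $2M+1$ comes from the dimension count in Whitney's embedding theorem. On the other hand, by invariance of domain, fewer than $M$ continuous real measurements cannot be injective on any open subset of $\W$. We show that this lower bound is attained.

For $u\in H^1(\Omega)$ with $\Delta u\in L^2(\Omega)$, let $Ju=\partial_\nu u-\Lambda_0(u|_{\bd})$ be the excess of its current over that of the zero potential.

\begin{theorem}\label{theo:main}
Let $d\ge3$ and $R>0$, and let $\W$ be arbitrary. There are $h,g_1,\dots,g_M\in H^{1/2}(\bd)$ and a bounded finite rank operator $S\colon H^{-1/2}(\bd)\to H^{1/2}(\bd)$ with the following properties. For every $q\in\W_R$, equation \eqref{eq:schr} has exactly one solution $u_q\in H^1(\Omega)$ such that
\begin{equation}\label{eq:bc}
u_q|_{\bd}+S\,Ju_q=h,
\end{equation}
and the map
\[
F\colon\W_R\to\R^M,\qquad F(q)=\bigl(\langle Ju_q,g_l\rangle\bigr)_{l=1}^M,
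\]
is injective.
\end{theorem}

\begin{remark}\label{rem:bc}
Each of the $N$ voltages in \cite{AS} is characterized by an equation of the form \eqref{eq:bc}, with its own $h$ and its own $S$ of infinite rank. Theorem~\ref{theo:main} thus stays within that measurement model, and replaces $N$ solutions and $N$ complex numbers by one solution and $M$ real numbers. Condition \eqref{eq:bc} does not depend on $q$, but it is a feedback law and not a prescribed voltage. Enforcing it involves finitely many further functionals of the current, which are not recorded and whose number we do not bound.
\end{remark}

In the precise format of \cite[Theorem 1]{AS}, with a prescribed voltage adapted to $q_1$, we lose at most one number.

\begin{corollary}\label{cor:dir}
Let $d\ge3$, $R>0$ and $q_1\in\W_R\cap\U$, and set $f=u_{q_1}|_{\bd}$. There are $g'_1,\dots,g'_{M+1}\in H^{1/2}(\bd)$ such that, for every $q_2\in\W_R\cap\U$,
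\[
\langle\Lambda_{q_1}f,g'_l\rangle=\langle\Lambda_{q_2}f,g'_l\rangle\quad(l=1,\dots,M+1)\qquad\Longrightarrow\qquad q_1=q_2 .
\]
\end{corollary}

There is also a version for Calder\'on's conductivity problem \cite{Cal}.

\begin{corollary}\label{cor:cond}
Let $d\ge3$ and $\lambda>1$. Consider all $\sigma\in W^{2,\infty}(\Omega)$ such that $\lambda^{-1}\le\sigma\le\lambda$, $\sigma=1$ near $\bd$ and $\Delta\sqrt\sigma/\sqrt\sigma\in\W$. For a suitable choice of $h$, $S$ and $g_1,\dots,g_M$, each equation $\operatorname{div}(\sigma\nabla v)=0$ has a unique solution satisfying \eqref{eq:bc}, and the $M$ numbers $\langle Jv,g_l\rangle$ determine $\sigma$, with Lipschitz stability in $L^2(\Omega)$.
\end{corollary}

Our second theorem uses the ordinary Dirichlet problem and an arbitrary voltage, under a geometric hypothesis on $\W$. A \emph{wedge at $p$} is a set which, in some orthonormal coordinates centered at $p$, has the form
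\[
\CC=\{(\rho\cos\vartheta,\rho\sin\vartheta,x''):\rho\ge0,\ |\vartheta|\le\omega/2,\ x''\in\R^{d-2}\},\qquad 0<\omega<\pi .
\]

\begin{definition*}
The subspace $\W$ has \emph{exposed edges} if it has a basis $w_1,\dots,w_M$ of functions with compact support in $\Omega$ with the following property. For each $j$ there are a point $p_j$, a ball $B\Subset\Omega$ centered at $p_j$ and a wedge $\CC$ at $p_j$ such that:
\begin{enumerate}[label=(\alph*)]
\item in $B$, the function $w_j$ is a nonzero multiple of $\chi_\CC$, the $w_i$ with $i>j$ vanish, and the $w_i$ with $i<j$ are constant along the rays issuing from $p_j$;
\item $B\setminus\CC$ lies in the unbounded component of $\R^d\setminus\bigcup_{i\ge j}\supp w_i$.
\end{enumerate}
\end{definition*}

A \emph{step potential} is a finite linear combination of characteristic functions of closed axis-parallel boxes contained in $\Omega$. Every finite dimensional space of step potentials has exposed edges (Section~\ref{sec:step}). By the \emph{outer boundary} of $\Omega$ we mean the boundary of the unbounded component of $\R^d\setminus\overline\Omega$.

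\begin{theorem}\label{theo:edge}
Let $d\ge2$ and suppose that $\W$ has exposed edges. Let $f\in H^{1/2}(\bd)$ be any nonzero voltage and $\Gamma$ any nonempty open part of the outer boundary. For every compact $X\subseteq\U$ there are $g_1,\dots,g_M\in H^{1/2}(\bd)$, supported in $\Gamma$, such that the map
\[
F\colon X\to\R^M,\qquad F(q)=\bigl(\langle\Lambda_qf,g_l\rangle\bigr)_{l=1}^M,
\]
is injective.
\end{theorem}

This conclusion is the typical one. To state this, let $X\subseteq\R^M$ be compact. Denote by $\mathcal A_X$ the set of $w\in L^\infty(\Omega)^M$ such that $a\cdot w=\sum_j a_jw_j$ is admissible for all $a\in X$, with the topology of $L^d(\Omega)^M$.

\begin{corollary}\label{cor:gen}
Let $d$, $f$ and $\Gamma$ be as in Theorem~\ref{theo:edge}. For all $w$ in an open and dense subset of $\mathcal A_X$, there are $g_1,\dots,g_M$ supported in $\Gamma$ such that $a\mapsto(\langle\Lambda_{a\cdot w}f,g_l\rangle)_{l=1}^M$ is bi-Lipschitz on $X$.
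\end{corollary}

Bandlimited potentials do not have exposed edges. They too are determined by one prescribed voltage and $M$ numbers, see Proposition~\ref{prop:band}.

We are not aware of earlier global results for these problems in which the number of scalar data equals the number of unknowns. The closest one is due to Harrach \cite{H21} and concerns a Robin transmission coefficient. Finitely many inputs independent of the unknown were obtained in \cite{H19,AS2}, and the count $2M+1$ appears in \cite{APSS}, with one input for each number. It was reduced to a single input in \cite{ASS}, whose results also cover nonlinear and noncompact classes. Harrach \cite{H26} proved that the full response to one generic current determines any piecewise polynomial conductivity. For piecewise constant refractive indices, Bl{\aa}sten and Liu \cite{BL} obtained uniqueness from one entire far-field pattern, for suitable incident waves, by removing corners one at a time. We remove cells in the same manner, and we rely on the principle that corners and edges scatter \cite{BPS,EH}.

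\subsection{Lipschitz stability and reconstruction}
Give $\W$ the norm $\|\cdot\|$ of $L^2(\Omega)$ and identify it with $\R^M$ through an orthonormal basis. Theorems~\ref{theo:main} and \ref{theo:edge} follow from a stronger statement, namely that the measurements can be made almost linear.

\begin{theorem}\label{theo:stab}
Let $0<\epsilon<1$. In Theorem~\ref{theo:main}, with $X=\W_R$, and in Theorem~\ref{theo:edge}, the measurements can be chosen so that
\begin{equation}\label{eq:near}
\|F(q_1)-F(q_2)-(q_1-q_2)\|\le\epsilon\|q_1-q_2\|,\qquad q_1,q_2\in X.
\end{equation}
In particular, $\|q_1-q_2\|\le(1-\epsilon)^{-1}\|F(q_1)-F(q_2)\|$ on $X$.
\end{theorem}

No smallness of the potentials is assumed. Estimate \eqref{eq:near} also yields an iteration that converges geometrically from every initial guess (Theorem~\ref{theo:rec}).

The two cases have different proofs. For Theorem~\ref{theo:main} we superpose $M$ CGO solutions with a common real weight, so that they obey the same boundary condition, and we separate them again by their oscillations. For Theorem~\ref{theo:edge} we show that the currents $\Lambda_qf$, $q\in\U$, satisfy no linear relation, not even one whose coefficients form a distribution in $q$. The reason is that, at an exposed edge, the $k$-th power of an unknown coefficient comes with the $k$-th power of a logarithm. By duality, every smooth function of $q$ is then almost an affine function of $\Lambda_qf$.

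\subsection{Open questions and comments}
\begin{itemize}[leftmargin=10pt]
\item The statement one would like best is that, for \emph{every} $\W$ and every compact $X\subseteq\U$, some prescribed voltage independent of $q$ and $M$ numbers suffice. We have neither proved nor disproved it. Theorem~\ref{theo:edge}, Corollary~\ref{cor:gen} and Proposition~\ref{prop:band} establish it for large classes of subspaces. For the others, with such a voltage, the best count known to us remains $2M+1$.
\item The ill-posedness of the problem \cite{Man} is hidden in the norms of the $g_l$, which we do not estimate. In Theorem~\ref{theo:edge} these functions are produced by the Hahn--Banach theorem.
\item Suppose that $\W$ has exposed edges and that $\mathcal M\subseteq\U$ is a compact smooth submanifold. By Proposition~\ref{prop:dense}, every smooth embedding $\mathcal M\to\R^k$ can be approximated in $C^1$, up to a translation, by $k$ measurements of $\Lambda_qf$. Hence $k$ measurements suffice whenever such an embedding exists.
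\item It would be interesting to have an analogue of Theorem~\ref{theo:edge} for piecewise constant conductivities.
\end{itemize}

\subsection{Structure of the paper}
The theorems above and Corollaries~\ref{cor:dir} and \ref{cor:cond} are proved in Section~\ref{sec:proofs}. Section~\ref{sec:rec} is devoted to reconstruction. Section~\ref{sec:ex} deals with step potentials, generic subspaces (Corollary~\ref{cor:gen}) and bandlimited potentials.

\section{Proofs}\label{sec:proofs}

\subsection{Arbitrary subspaces}
Let $P\colon H^{1/2}(\bd)\to L^2(\Omega)$ be the harmonic extension, which is compact, and let $G_D$ be the inverse of $-\Delta$ with zero Dirichlet data. Green's formula gives
\begin{equation}\label{eq:green}
\langle Ju,g\rangle=\int_\Omega\Delta u\;Pg\,dx,\qquad\text{that is,}\qquad Ju=P^*\Delta u .
\end{equation}
For a bounded $S\colon H^{-1/2}(\bd)\to H^{1/2}(\bd)$, put $G_S=G_D+PSP^*$. If $\Delta u=qu$, then $u+G_S(qu)$ is harmonic with trace $u|_{\bd}+SJu$. It follows that $u\in H^1(\Omega)$ solves \eqref{eq:schr} and \eqref{eq:bc} if and only if
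\begin{equation}\label{eq:LS}
u+G_S(qu)=Ph .
\end{equation}
Every $L^2$ solution of \eqref{eq:LS} lies in $H^1(\Omega)$.

Fix $\ell>0$ such that $\overline\Omega\subseteq(-\ell,\ell)^d$. The first lemma is based on H\"ahner's periodic version \cite{Hah} of Faddeev's operator, and on the boundary integral equation of \cite{Nov,Nac}.

\begin{lemma}\label{lem:S}
For every $\tau>0$ there is a real bounded operator $S$ of finite rank such that $K=e^{-\tau x_1}G_Se^{\tau x_1}$ has norm at most $\ell/\tau$ on $L^2(\Omega)$.
\end{lemma}
\begin{proof}
On $(-\ell,\ell)^d$ use the orthogonal basis $e^{i\xi\cdot x}$, $\xi\in\frac\pi\ell(\Z^d+\frac12e_1)$. The operator $e^{-\tau x_1}(-\Delta)e^{\tau x_1}$ acts on it as multiplication by
\[
p(\xi)=|\xi|^2-\tau^2-2i\tau\xi_1,\qquad |p(\xi)|\ge\pi\tau/\ell .
\]
The multiplier $G_\tau$ with symbol $1/p$ is real, gains two derivatives, and has $L^2$ norm at most $\ell/(\pi\tau)$. Put $\G=e^{\tau x_1}G_\tau e^{-\tau x_1}$. It maps elements of $H^{-1}(\R^d)$ supported in $\overline\Omega$ boundedly to $H^1$ functions on the cube, and $-\Delta\G\phi=\phi$. Moreover $\G(-\Delta z)=z$ if $z\in H^1(\R^d)$ is supported in $\overline\Omega$.

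Let $\gamma$ be the trace on $\bd$. Take $\phi\in L^2(\Omega)$ and $z=G_D\phi$, both extended by zero. By \eqref{eq:green}, $\partial_\nu z=-P^*\phi$, so $-\Delta z=\phi-\gamma^*P^*\phi$ in $\R^d$. Applying $\G$ gives
\[
\G\phi=G_D\phi+\G\gamma^*P^*\phi\qquad\text{in }\Omega .
\]
The last term is harmonic in $\Omega$. Hence $\G=G_{S_0}$ on $L^2(\Omega)$, where $S_0=\gamma\G\gamma^*$.

Let $E_n$ be real finite rank orthogonal projections on $H^{1/2}(\bd)$ increasing to the identity. Since $P$ is compact, $PE_n\to P$ in norm. Thus $S=E_nS_0$ works for large $n$.
\end{proof}

A single real weight gives access to the following complex frequencies (compare \cite{DKSU}). Let $d\ge3$ and $\theta(t)=\cos t\,e_2+\sin t\,e_3$, and set
\[
z(t,\beta,\kappa,k'')=\beta\bigl(ie_1-\theta(t)\bigr)+ik,\qquad k=\kappa\,\theta'(t)+k'',
\]
where $t\in(0,\pi)$, $\beta,\kappa\in\R$ and $k''\in\operatorname{span}_\R(e_4,\dots,e_d)$. Note that $e_1$, $\theta(t)$ and $k$ are mutually orthogonal.

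\begin{lemma}\label{lem:freq}
There are $c_l\in\{1,i\}$ and points $z_l=z(t_l,\beta_l,\kappa_l,k''_l)$, $l=1,\dots,M$, with distinct $t_l$, such that the functionals
\[
L_l(w)=\re\Bigl(c_l\int_\Omega w\,e^{z_l\cdot x}dx\Bigr)
\]
form a basis of the dual of $\W$.
\end{lemma}
\begin{proof}
The map $z$ extends to an entire map $\C^d\to\C^d$. In the frame $(e_1,\theta,\theta')$ we have
\[
\partial_\beta z=(i,-1,0),\qquad\partial_tz=(0,-i\kappa,-\beta),\qquad\partial_\kappa z=(0,0,i),
\]
so its Jacobian is nonzero when $\kappa\ne0$.

Suppose that the entire function $\hat w(\zeta)=\int_\Omega we^{\zeta\cdot x}dx$ vanishes at $z$ for all real parameters as above. Then $\hat w\circ z\equiv0$ on $\C^d$, so $\hat w$ vanishes on an open set, and $w=0$. The functionals of the stated form therefore separate the points of $\W$, and $M$ of them are independent. A small perturbation makes the $t_l$ distinct.
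\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main} and of the first case of Theorem~\ref{theo:stab}]
We let $\tau\to\infty$. The constants $C$ depend on $\Omega$, $\W$, $R$ and the choices made in Lemma~\ref{lem:freq}, but not on $\tau$. All norms on $\W$ are equivalent. Take $S$ from Lemma~\ref{lem:S}, write $\theta_l=\theta(t_l)$, and set
\[
\phi_\tau=2\sum_{m=1}^M\cos(\tau\theta_m\cdot x),\qquad h=(e^{\tau x_1}\phi_\tau)|_{\bd}.
\]
The function $e^{\tau x_1}\phi_\tau$ is harmonic. In terms of $\tilde u_q=e^{-\tau x_1}u_q$, equation \eqref{eq:LS} reads $(I+Kq)\tilde u_q=\phi_\tau$. For $\tau\ge2\ell R$ and $q\in\W_R$ we have $\|Kq\|\le1/2$, so there is a unique solution, and it is bounded in $L^2$. Moreover
\[
\tilde u_{q_1}-\tilde u_{q_2}=-(I+Kq_1)^{-1}K\bigl((q_1-q_2)\tilde u_{q_2}\bigr).
\]
Since $\tilde u_0=\phi_\tau$, this gives
\begin{equation}\label{eq:rem}
\|\tilde u_{q_1}-\tilde u_{q_2}\|_{L^2}\le\frac C\tau\|q_1-q_2\|,\qquad\|\tilde u_{q_1}-\phi_\tau\|_{L^2}\le\frac C\tau .
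\end{equation}

Next, let $k_l=\kappa_l\theta'(t_l)+k_l''$ and
\[
\eta_l=-(\tau-i\beta_l)e_1-is_l\theta_l+ik_l,\qquad s_l=\sqrt{(\tau-i\beta_l)^2-|k_l|^2}=\tau-i\beta_l+o(1).
\]
Then $\eta_l\cdot\eta_l=0$, so $v_l=\re(c_le^{\eta_l\cdot x})$ is harmonic. Also $\tau e_1+\eta_l=-i\tau\theta_l+z_l+o(1)$, so that, uniformly in $\Omega$,
\[
\tilde v_l:=e^{\tau x_1}v_l=\re\bigl(c_le^{-i\tau\theta_l\cdot x}e^{z_l\cdot x}\bigr)+o(1).
\]
The $t_l$ are distinct points of $(0,\pi)$. Hence $\theta_m+\theta_l\neq0$ for all $m$, and $\theta_m-\theta_l\ne0$ for $m\ne l$. The Riemann--Lebesgue lemma, applied to a basis of $\W$, yields
\begin{equation}\label{eq:RL}
\int_\Omega w\,\phi_\tau\tilde v_l\,dx=L_l(w)+o(1)\|w\|,\qquad w\in\W .
\end{equation}

Put $y_l(q)=\langle Ju_q,v_l|_{\bd}\rangle$. By \eqref{eq:green}, $y_l(q)=\int_\Omega q\,\tilde u_q\tilde v_l$. With $w=q_1-q_2$ we get
\[
y_l(q_1)-y_l(q_2)=\int_\Omega w\phi_\tau\tilde v_l+\int_\Omega w(\tilde u_{q_1}-\phi_\tau)\tilde v_l+\int_\Omega q_2(\tilde u_{q_1}-\tilde u_{q_2})\tilde v_l .
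\]
By \eqref{eq:rem} and \eqref{eq:RL}, this equals $L_l(w)+o(1)\|w\|$, uniformly for $q_1,q_2\in\W_R$.

The matrix $L=(L_l)_l\colon\R^M\to\R^M$ is invertible and does not depend on $\tau$. Define $g_l=\sum_m(L^{-1})_{lm}v_m|_{\bd}$. Then $F=L^{-1}y$, and \eqref{eq:near} holds once $\tau$ is large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dir}]
Write $S=\sum_i\langle\cdot,b_i\rangle b_i'$, a finite sum, and let $E$ be the span of the $b_i$ and of $g_1,\dots,g_M$. For $q\in\U$, let $\delta(q)\in E^*$ be the restriction of $(\Lambda_q-\Lambda_{q_1})f$ to $E$.

Suppose that $q_2\in\W_R\cap\U$ and $\delta(q_2)=0$. The solution of \eqref{eq:schr} with potential $q_2$ and trace $f$ then satisfies \eqref{eq:bc}, so it equals $u_{q_2}$. Moreover $F(q_2)=F(q_1)$, and so $q_2=q_1$.

It remains to apply the usual dimension count, as in \cite{ASS}. The set
\[
\{(q,g'_1,\dots,g'_{M+1})\in\U\times E^{M+1}:\ \delta(q)\ne0,\ \delta(q)g'_l=0\text{ for all }l\}
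\]
is a smooth manifold of dimension $\dim E^{M+1}-1$. Its projection to $E^{M+1}$ has measure zero, and any tuple outside this projection has the required property.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cond}]
Write $s=\sqrt\sigma$ and $q_\sigma=\Delta s/s$. We first check that the $q_\sigma$ form a bounded subset of $\W$. Otherwise there is a sequence with $t_n=\|q_{\sigma_n}\|\to\infty$, such that $q_{\sigma_n}/t_n\to w\ne0$ in $\W$ and $s_n\to s_\infty\ge\lambda^{-1/2}$ weakly$^*$ in $L^\infty$. Passing to the limit in $\Delta s_n/t_n=(q_{\sigma_n}/t_n)s_n$ gives $ws_\infty=0$, a contradiction.

The substitution $u=sv$ turns the conductivity equation into \eqref{eq:schr} with potential $q_\sigma$, and preserves Cauchy data. By Theorem~\ref{theo:stab}, the $M$ numbers determine $q_\sigma$ with Lipschitz stability. Finally, $z=s_1-s_2\in H_0^1(\Omega)$ solves $(-\Delta+q_{\sigma_1})z=(q_{\sigma_2}-q_{\sigma_1})s_2$, and
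\[
\int_\Omega|\nabla z|^2+q_{\sigma_1}z^2=\int_\Omega\sigma_1|\nabla(z/s_1)|^2\ge c(\lambda,\Omega)\|z\|_{L^2}^2 .
\]
Hence $\|\sigma_1-\sigma_2\|_{L^2}\le C\|q_{\sigma_1}-q_{\sigma_2}\|$.
\end{proof}

\subsection{Subspaces with exposed edges}
The aim of this subsection is the following result.

\begin{proposition}\label{prop:dense}
Under the hypotheses of Theorem~\ref{theo:edge}, the functions
\[
q\longmapsto c+\langle\Lambda_qf,g\rangle,\qquad c\in\R,\quad g\in H^{1/2}(\bd),\quad\supp g\subseteq\Gamma,
\]
form a dense subspace of $C^\infty(\U)$.
\end{proposition}

We use the Mellin transform, following Kondrat'ev \cite{Kon}. Let $\Sp$ be the unit sphere of $\R^d$, let $\Y_n\subseteq L^2(\Sp)$ be the space of spherical harmonics of degree $n\in\N_0$, and let $\Pi_n$ be the orthogonal projection onto $\Y_n$. Let $\HH$ be a separable complex Hilbert space. Operators on $L^2(\Sp)$ and operators on $\HH$ both act on $L^2(\Sp;\HH)=L^2(\Sp)\otimes\HH$, and the former commute with the latter. For a compactly supported $W\colon\R^d\to\HH$ and $r=|x|$, put
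\[
\|W\|_*^2=\int_0^\infty\|W(r\,\cdot)\|^2_{L^2(\Sp;\HH)}\frac{dr}r,\qquad\widetilde W(z)=\int_0^\infty r^{-z}\,W(r\,\cdot)\,\frac{dr}r .
\]
Plancherel's formula reads $\int_\R\|\widetilde W(s+iy)\|^2dy=2\pi\|r^{-s}W\|_*^2$.

Recall that $r^2\Delta=(r\partial_r)^2+(d-2)r\partial_r+\Delta_\Sp$. Suppose that $s\in\R\setminus\Z$ and that $\|r^{-s}W\|_*$ and $\|r^{2-s}\Delta W\|_*$ are finite. Expanding in spherical harmonics and taking the Fourier transform in $\log r$, we obtain, on the line $\re z=s$,
\begin{equation}\label{eq:mellin}
\widetilde W(z)=\RR(z)\,\widetilde{\Delta W}(z-2),\qquad\RR(z)=\sum_{n\ge0}\frac{\Pi_n}{(z-n)(z+n+d-2)} .
\end{equation}
The function $\RR$ is meromorphic, with poles only at integers. Its singular part at $n\ge0$ takes values in $\Y_n$. For $n\ge1$ the pole is simple, with residue $\Pi_n/(2n+d-2)$. We have $\|\RR(z)\|\le1$ if $|\im z|\ge1$, and also if $\re z\in\{\frac52,\frac72,\dots\}$.

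A function $V$ \emph{vanishes to infinite order} at $p$ if $|x-p|^{-N}V$ is square integrable near $p$ for every $N$. The next lemma is the classical unique continuation theorem (see, e.g., \cite{ABG}). We include the proof because we need it for vector-valued functions.

\begin{lemma}\label{lem:ucp}
Let $D\subseteq\R^d$ be open and connected. Let $V\in H^1_{\rm loc}(D;\HH)$ satisfy $\Delta V\in L^2_{\rm loc}$ and $\|\Delta V\|_\HH\le C_0\|V\|_\HH$ almost everywhere. If $V$ vanishes to infinite order at a point of $D$, then $V=0$.
\end{lemma}
\begin{proof}
Let the point be $0$. Take $\rho$ with $8\rho^2C_0\le1$ and $B_{2\rho}\Subset D$, and a cutoff $\eta\in C_c^\infty(B_{2\rho})$ equal to $1$ on $B_\rho$. For $W=\eta V$ we have $\Delta W=\eta\Delta V+E$, where $E\in L^2$ vanishes on $B_\rho$. For $s\in\{\frac52,\frac72,\dots\}$, formula \eqref{eq:mellin} gives
\[
\|r^{-s}W\|_*\le\|r^{2-s}\Delta W\|_*\le\tfrac12\|r^{-s}W\|_*+\rho^{2-s}\|E\|_* .
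\]
Letting $s\to\infty$ shows that $V=0$ in $B_\rho$. The radius $\rho$ can be chosen uniformly on compact subsets of $D$. Thus the set of points near which $V$ vanishes is open and closed in $D$.
\end{proof}

The second lemma is a form of the fact that edges scatter.

\begin{lemma}\label{lem:wedge}
Let $\CC$ be a wedge at $0$. For every $n\ge0$, the map
\[
T_n\colon\Y_n\to\Y_{n+2},\qquad T_nH=\Pi_{n+2}(\chi_\CC H),
\]
is injective.
\end{lemma}
\begin{proof}
We regard $H\in\Y_n$ as a homogeneous harmonic polynomial. By separation of variables, $T_nH=0$ if and only if $\Delta\Psi=\chi_\CC H$ has a solution $\Psi\in H^2_{\rm loc}(\R^d)$ that is homogeneous of degree $n+2$. The function $\chi_\CC$ does not depend on $x''$. So, by interior regularity, this property passes from $H$ to its derivatives in $x''$.

If some $T_n$ has a nontrivial kernel, we may therefore take a nonzero derivative of maximal order, and assume that $T_nH=0$ for some nonzero
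\[
H=\rho^n(A\cos n\vartheta+B\sin n\vartheta),
\]
with $B=0$ if $n=0$. Testing $\chi_\CC H$ against $\rho^{n+2}\cos((n+2)\vartheta)$ and $\rho^{n+2}\sin((n+2)\vartheta)$ gives
\[
A\Bigl(\sin\omega+\frac{\sin((n+1)\omega)}{n+1}\Bigr)=0,\qquad B\Bigl(\sin\omega-\frac{\sin((n+1)\omega)}{n+1}\Bigr)=0 .
\]
For $n\ge1$ we have $|\sin((n+1)\omega)|<(n+1)\sin\omega$, so $A=B=0$. For $n=0$ the first equation gives $A=0$. This is a contradiction.
\end{proof}

The third lemma is the main step. It shows that, at an edge, the vanishing of some components of a solution forces the vanishing of all of them.

\begin{lemma}\label{lem:key}
Let $A_1,\dots,A_j$ be commuting bounded operators on $\HH$. Let $\varpi$ be an orthogonal projection such that $\ker\varpi$ is invariant under $A_1,\dots,A_{j-1}$ and
\[
\bigcap_{k\ge0}\ker(\varpi A_j^k)=\{0\}.
\]
Let $w_1,\dots,w_{j-1}\in L^\infty(\R^d)$ be homogeneous of degree zero, and let $w_j=c\chi_\CC$, where $c\ne0$ and $\CC$ is a wedge at $0$. Put $\bq=\sum_{i\le j}w_iA_i$.

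Let $B$ be a ball centered at $0$ and let $V\in H^1(B;\HH)$ be bounded. If
\[
\Delta V=\bq V\ \text{ in }B,\qquad\varpi V=0\ \text{ in }B\setminus\CC,
\]
then $V$ vanishes to infinite order at $0$.
\end{lemma}
\begin{proof}
Let $W=\eta V$, where $\eta\in C_c^\infty(B)$ equals $1$ near $0$. Then $\Delta W=\bq W+E$, where $E\in L^2$ is supported in an annulus, so $\widetilde E$ is entire. Since $W$ is bounded, $\widetilde W$ is holomorphic for $\re z<0$. Since $\bq$ does not depend on $r$, \eqref{eq:mellin} gives
\begin{equation}\label{eq:rec}
\widetilde W(z)=\RR(z)\bigl(\bq\,\widetilde W(z-2)+\widetilde E(z-2)\bigr).
\end{equation}
This identity continues $\widetilde W$ meromorphically to $\C$, with poles only in $\N_0$.

\emph{There are no poles.} Suppose that $m$ is the smallest pole, with order $n\ge1$ and leading Laurent coefficient $H_0\ne0$. The bracket in \eqref{eq:rec} is holomorphic at $m$, so $H_0\in\Y_m\otimes\HH$. By \eqref{eq:rec} and induction, the pole at $m+2k$ has order at most $n+k$, and the coefficient of $(z-m-2k)^{-n-k}$ is
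\begin{equation}\label{eq:Hk}
H_k=\frac{\Pi_{m+2k}(\bq H_{k-1})}{2(m+2k)+d-2}\in\Y_{m+2k}\otimes\HH,\qquad k\ge1 .
\end{equation}
The function $\varpi\widetilde W(z)$ vanishes on $\Sp\setminus\CC$ for $\re z<0$, hence for all $z$. So $\varpi H_k$ is a spherical harmonic that vanishes on an open subset of $\Sp$. Therefore
\begin{equation}\label{eq:zero}
\varpi H_k=0\qquad\text{for all }k\ge0 .
\end{equation}

Let $k$ be the smallest integer with $\varpi A_j^kH_0\ne0$. It exists by hypothesis, and $k\ge1$ by \eqref{eq:zero}. Iterating \eqref{eq:Hk} and expanding $\bq$, we write $H_k$ as a sum of terms, each consisting of an operator on $L^2(\Sp)$ applied to some $A_{i_1}\cdots A_{i_k}H_0$.

Consider a term in which $A_j$ occurs $k'<k$ times. The function $A_j^{k'}H_0$ takes values in $\ker\varpi$, and the other $A_i$ preserve $\ker\varpi$, so $\varpi$ annihilates this term. Only the term with $i_1=\dots=i_k=j$ is left. Thus, for a constant $c_k\ne0$,
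\[
\varpi H_k=c_k\,T_{m+2k-2}\cdots T_{m+2}T_m\bigl(\varpi A_j^kH_0\bigr).
\]
This is nonzero by Lemma~\ref{lem:wedge}, applied to each component in $\HH$, which contradicts \eqref{eq:zero}.

\emph{Conclusion.} We now know that $\widetilde W$ is entire. We claim that, for every $N$,
\[
\sup_{-3\le s\le N}\int_\R\|\widetilde W(s+iy)\|^2dy<\infty .
\]
For $-3\le s\le-1$ this is Plancherel's formula. The bound then extends to the right in steps of length $2$. On $|y|\ge1$ we use \eqref{eq:rec} and $\|\RR\|\le1$, and on $|y|\le1$ we use the continuity of $\widetilde W$. By the Paley--Wiener theorem for strips, $\|r^{-s}W\|_*<\infty$ for all $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Use a basis $w_1,\dots,w_M$ with exposed edges to regard $\U$ as an open subset of $\R^M$. Let $u_a$ be the solution of \eqref{eq:schr} with potential $a\cdot w$ and trace $f$. It depends smoothly on $a\in\U$, with values in $H^1(\Omega)$. By the Hahn--Banach theorem, it suffices to prove that a compactly supported distribution $\mu$ on $\U$ vanishes if
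\begin{equation}\label{eq:ann}
\mu(1)=0\qquad\text{and}\qquad\mu\bigl(\langle\Lambda_{a\cdot w}f,g\rangle\bigr)=0\quad\text{whenever }\supp g\subseteq\Gamma .
\end{equation}

\emph{Step 1: moments.} For $\alpha\in\N_0^M$ put $v_\alpha=\mu(a^\alpha u_a)\in H^1(\Omega)$. Denoting by $1_i$ the $i$-th unit multi-index, we have
\begin{equation}\label{eq:system}
\Delta v_\alpha=\sum_{i=1}^Mw_i\,v_{\alpha+1_i},\qquad v_\alpha|_{\bd}=\mu(a^\alpha)f .
\end{equation}
Differentiating the equation for $u_a$ and using interior regularity, we see that every derivative $\partial_a^\gamma u_a$ is bounded on compact subsets of $\Omega$, locally uniformly in $a$. The distribution $\mu$ has compact support and finite order. Hence there is $b\ge1$ such that, for every $D\Subset\Omega$,
\[
\|v_\alpha\|_{H^1(\Omega)}+\|v_\alpha\|_{L^\infty(D)}\le C_D\,b^{|\alpha|}.
\]
For $0\le j\le M$, view $\N_0^j$ as the set of $\alpha$ with $\alpha_i=0$ for $i>j$, and define
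\[
\HH_j=\ell^2(\N_0^j),\qquad V_j=\bigl((2b)^{-|\alpha|}v_\alpha\bigr)_{\alpha\in\N_0^j}.
\]
Then $V_j$ belongs to $H^1(\Omega;\HH_j)$ and is locally bounded. For $i\le j$, let $A_i$ be the bounded operator on $\HH_j$ given by $(A_i\xi)_\alpha=2b\,\xi_{\alpha+1_i}$.

Let $Z_j=\bigcup_{i>j}\supp w_i$, and let $O_j$ be the intersection of $\Omega$ with the unbounded component of $\R^d\setminus Z_j$. Then $O_0\subseteq\dots\subseteq O_M=\Omega$. Each $O_j$ is connected. Indeed, the Mayer--Vietoris sequence for $\R^d=\Omega\cup(\R^d\setminus Z_j)$ shows that distinct components of $\Omega\setminus Z_j$ lie in distinct components of $\R^d\setminus Z_j$. In $O_j$, the system \eqref{eq:system} closes:
\begin{equation}\label{eq:closed}
\Delta V_j=\sum_{i\le j}w_iA_iV_j\qquad\text{in }O_j .
\end{equation}
We prove by induction on $j$ that $V_j=0$ in $O_j$.

\emph{Step 2: the case $j=0$.} Here $V_0=v_0$. By \eqref{eq:ann} and \eqref{eq:system}, $v_0$ has zero trace, and $\partial_\nu v_0=0$ on $\Gamma$. Its extension by zero is therefore harmonic in a small ball centered on $\Gamma$, and so it vanishes in that ball. The ball meets $O_0$, because $\Gamma$ lies on the outer boundary. Since $v_0$ is harmonic in the connected set $O_0$, it vanishes there.

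\emph{Step 3: from $j-1$ to $j$.} Take $p_j$, $B$ and $\CC$ from the definition of exposed edges. By (b), $B\setminus\CC\subseteq O_{j-1}$. By (a), $B$ is disjoint from $Z_j$, and so $B\subseteq O_j$.

Let $\varpi$ be the projection of $\HH_j$ onto the coordinates with $\alpha_j=0$. Its kernel is invariant under $A_1,\dots,A_{j-1}$. Up to a constant factor, $\varpi A_j^k$ reads off the coordinates with $\alpha_j=k$, so the kernels of these operators intersect trivially. Finally, $\varpi V_j=V_{j-1}$, which vanishes in $B\setminus\CC$ by the induction hypothesis.

Lemma~\ref{lem:key} shows that $V_j$ vanishes to infinite order at $p_j$. By \eqref{eq:closed} and Lemma~\ref{lem:ucp}, $V_j=0$ in $O_j$.

\emph{Step 4: conclusion.} For $j=M$ we obtain $v_\alpha=0$ in $\Omega$ for all $\alpha$. As $f\ne0$, \eqref{eq:system} gives $\mu(a^\alpha)=0$ for all $\alpha$. A compactly supported distribution whose moments all vanish is zero.
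\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:edge} and of the second case of Theorem~\ref{theo:stab}]
Fix $\zeta\in C_c^\infty(\U)$ equal to $1$ on $X$, and apply Proposition~\ref{prop:dense} to the $M$ orthonormal coordinates of $q$. We obtain $g_1,\dots,g_M$ and $c\in\R^M$ such that the map
\[
q\longmapsto\zeta(q)\bigl(F(q)+c-q\bigr),
\]
extended by zero, has derivative of norm at most $\epsilon$ on all of $\W$. It is therefore $\epsilon$-Lipschitz, and its restriction to $X$ gives \eqref{eq:near}.
\end{proof}

\section{Reconstruction}\label{sec:rec}
Estimate \eqref{eq:near} allows us to run a projected fixed point iteration, similar to the one in \cite[Section 3]{AS}, on $M$ real data. For $z\in\W$, let $P_Xz$ be any point of the compact set $X$ nearest to $z$.

\begin{theorem}\label{theo:rec}
Suppose that \eqref{eq:near} holds with $\epsilon<1/2$. Let $q\in X$, and let $y\in\R^M$ satisfy $\|y-F(q)\|\le\delta$. Starting from any $q_0\in X$, define
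\[
q_n=P_X\bigl(q_{n-1}-F(q_{n-1})+y\bigr),\qquad n\ge1 .
\]
Then
\[
\|q_n-q\|\le(2\epsilon)^n\|q_0-q\|+\frac{2\delta}{1-2\epsilon}.
\]
\end{theorem}
\begin{proof}
Put $z=q_{n-1}-F(q_{n-1})+y$. By \eqref{eq:near}, $\|z-q\|\le\epsilon\|q_{n-1}-q\|+\delta$. Since $q\in X$, we have $\|P_Xz-z\|\le\|q-z\|$, and so $\|q_n-q\|\le2\|z-q\|$. The claim follows by induction.
\end{proof}

Two features are worth noting.
\begin{itemize}[leftmargin=10pt]
\item Each step requires the solution of one forward problem, and $X$ need not be convex.
\item With exact data, the affine formula $q_0+y-F(q_0)$ already approximates $q$ with error at most $\epsilon\|q-q_0\|$, for all $q\in X$ at once.
\end{itemize}

\section{Examples of subspaces $\W$}\label{sec:ex}
Theorem~\ref{theo:main} applies to every subspace when $d\ge3$. Here we discuss cases in which a prescribed voltage and $M$ numbers are enough, for all $d\ge2$.

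\subsection{Piecewise constant potentials}\label{sec:step}
For potentials that are constant on each of $M$ boxes, the bound in \cite[Section 4.2]{AS} asks for about $M^4$ voltages, up to logarithms. If the closed boxes lie in $\Omega$, the next result shows that any one nonzero voltage and $M$ numbers suffice. It also covers spans of Haar wavelets supported in $\Omega$.

\begin{proposition}\label{prop:step}
Every finite dimensional space $\W$ of step potentials has exposed edges.
\end{proposition}
\begin{proof}
All elements of $\W$ are constant on the cells of one finite rectangular grid. List the closed cells as $Q_1,Q_2,\dots$, in decreasing lexicographic order of their upper vertices. By Gaussian elimination, $\W$ has a basis $w_1,\dots,w_M$ such that the first cell on which $w_j$ is nonzero is $Q_{n_j}$, with $n_1<\dots<n_M$.

Let $b$ be the upper vertex of $Q_{n_j}$. Any other cell containing $b$ has an upper vertex that is at least $b$ in every coordinate, so it comes earlier in the list. Thus, near $b$, the function $w_j$ is a nonzero multiple of $\chi_{Q_{n_j}}$, and $w_i=0$ for $i>j$.

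Choose $p_j$ close to $b$ in the relative interior of the face $Q_{n_j}\cap\{x_1=b_1,\ x_2=b_2\}$ (for $d=2$, take $p_j=b$). In a small ball $B$ centered at $p_j$, the cell $Q_{n_j}$ coincides with a wedge $\CC$ of angle $\pi/2$, and every cell meeting $B$ coincides with a cone with apex $p_j$. This gives (a).

The set $\bigcup_{i\ge j}\supp w_i$ lies in $\{x_1\le b_1\}$. The connected set $B\setminus\CC$ avoids it and contains points with $x_1>b_1$. This gives (b).
\end{proof}

\subsection{Generic subspaces}
\begin{proof}[Proof of Corollary~\ref{cor:gen}]
By the H\"older and Sobolev inequalities,
\[
\Bigl|\int_\Omega quv\,dx\Bigr|\le C\|q\|_{L^d}\|u\|_{H^1}\|v\|_{H^1}.
\]
So admissibility is an open condition for the $L^d$ norm, and $q\mapsto\Lambda_q$ is smooth for this norm. In particular, $\mathcal A_X$ is open.

For fixed $g_1,\dots,g_M$, the map $a\mapsto(\langle\Lambda_{a\cdot w}f,g_l\rangle)_l$ depends continuously on $w$ in the $C^1$ norm of a small compact neighborhood of $X$. Multiplying by a cutoff as in the proof of Theorem~\ref{theo:edge}, we see that it also depends continuously on $w$ in the Lipschitz seminorm on $X$. The set of $w$ with the required property is therefore open. By Proposition~\ref{prop:step} and Theorem~\ref{theo:stab}, it contains all linearly independent tuples of step potentials in $\mathcal A_X$, and these are dense.
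\end{proof}

\subsection{Bandlimited potentials}
Write $x=(x',t)$, and suppose that $\Omega$ coincides with $\{t>0\}$ in a ball $B$ centered on $\{t=0\}$. Let $\chi\in C_c^\infty(B\cap\bd)$ equal $1$ on a nonempty open set $\Gamma$, and consider the explicit voltage
\[
f=\chi(x')\sum_{m\ge1}2^{-m}\cos(2^mx_1)\in H^{1/2}(\bd).
\]

\begin{proposition}\label{prop:band}
Suppose that the elements of $\W$ are smooth in $B\cap\overline\Omega$, and that no nonzero element has all its derivatives equal to zero on $\Gamma$. For every compact $X\subseteq\U$ there are $g_1,\dots,g_M\in C_c^\infty(\Gamma)$ such that $q\mapsto(\langle\Lambda_qf,g_l\rangle)_{l=1}^M$ is bi-Lipschitz on $X$.
\end{proposition}

This applies to real trigonometric polynomials of bounded degree on a cube, with the same $f$ for all degrees. The proof uses the classical boundary expansion of $\Lambda_q$ \cite{KV,SU2}.

\begin{proof}
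Put $q^{(k)}=\partial_t^kq(\cdot,0)$, and fix a real $\psi\in C_c^\infty(\Gamma)$. Define $b_{-1}=0$ and $b_0=\psi$. For $n\ge1$, let $b_n(x',s)$ be the unique polynomial in $s$ such that $b_n(x',0)=0$ and
\[
(\partial_s^2-2\partial_s)b_n=h_n:=-2i\partial_1b_{n-1}-\Delta_{x'}b_{n-2}+\sum_{k=0}^{n-2}\frac{s^k}{k!}\,q^{(k)}b_{n-2-k}.
\]
Each $b_n$ is polynomial in $q$ and involves only $q^{(0)},\dots,q^{(n-2)}$. Put $c_0=\psi$ and, for $n\geq 1$,
\[
c_n=-\partial_sb_n(x',0)=\int_0^\infty e^{-2s}h_n\,ds .
\]
These functions belong to $C_c^\infty(\Gamma)$, and
\begin{equation}\label{eq:tri}
c_{k+2}=2^{-k-1}\psi\,q^{(k)}+\bigl(\text{terms involving only }q^{(0)},\dots,q^{(k-1)}\bigr).
\end{equation}

Let $u_N$ be the function $e^{\tau(ix_1-t)}\sum_{n\le N}\tau^{-n}b_n(x',\tau t)$, multiplied by a cutoff in $t$ that equals $1$ near $0$ and has small support. The recursion and Taylor's formula give $(\Delta-q)u_N=O(\tau^{1-N})$ in $L^\infty(\Omega)$. This error is a polynomial in $q\in\W$ of bounded degree, so its derivatives in $q$ obey the same estimate. Correcting $u_N$ to an exact solution with the same trace, we obtain
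\[
\Lambda_q(\psi e^{i\tau x_1})=e^{i\tau x_1}\sum_{n\le N}\tau^{1-n}c_n+O(\tau^{1-N})
\]
in $H^{-1/2}(\bd)$, locally uniformly on $\U$, together with the first derivatives in $q$.

Now take $\tau=2^m$. The frequencies $\tau\pm2^{m'}$ are either zero or at least $\tau/2$ in absolute value. Hence, for $c\in C_c^\infty(\Gamma)$,
\[
\int_\Gamma fe^{i\tau x_1}c\,dx'=\frac1{2\tau}\int_\Gamma c\,dx'+O(\tau^{-\infty}).
\]
By the symmetry of $\Lambda_q$, we get the asymptotic expansion
\[
2\tau\,\langle\Lambda_qf,\psi\cos(\tau x_1)\rangle\sim\sum_{n\ge0}\tau^{1-n}\re\int_\Gamma c_n\,dx'\qquad\text{in }C^1(\U).
\]
Let $\mathcal V$ be the closure in $C^1(\U)$ of the space of functions $q\mapsto\langle\Lambda_qf,g\rangle$, $g\in C_c^\infty(\Gamma)$. Subtracting the earlier terms and rescaling, we see by induction on $n$ that $q\mapsto\re\int_\Gamma c_n$ belongs to $\mathcal V$.

The spaces $\W^k=\{w\in\W:w^{(0)}=\dots=w^{(k-1)}=0\text{ on }\Gamma\}$ decrease from $\W^0=\W$ to $\{0\}$. For each $k$, choose $\dim(\W^k/\W^{k+1})$ functions $\psi$ such that the functionals $\int_\Gamma\psi w^{(k)}$ are coordinates on this quotient. The corresponding functions $\re\int_\Gamma c_{k+2}$ form a polynomial map $\Phi\colon\W\to\R^M$ whose components lie in $\mathcal V$.

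By \eqref{eq:tri}, in a basis adapted to the $\W^k$, the map $\Phi$ is block triangular with invertible linear diagonal blocks. It is thus a diffeomorphism, and it is bi-Lipschitz on $X$. The same is true of every map sufficiently close to $\Phi$ in $C^1(\U)$, and in particular of some map of the required form.
\end{proof}

\end{document}
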